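\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\x}{\mathbf{x}}
\newcommand{\proj}{\mathbin{\downarrow}}
\newcommand{\Post}{\mathit{Post}_\Pi}
\newcommand{\Root}{\mathit{root}}
\newcommand{\Visited}{\mathtt{Visited}}
\newcommand{\Next}{\mathtt{Next}}
\newcommand{\Subsume}{\mathtt{Subsume}}
\newcommand{\Curr}{\mathtt{curr}}
\newcommand{\Succ}{\mathtt{succ}}
\newcommand{\Rem}{\mathtt{rem}}

\begin{document}

\title{A Short Soundness Proof for Trace Inclusion by Abstraction
Refinement and Antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{data automaton} reads sequences of events and of valuations of
its variables. Iosif, Rogalewicz and Vojn\'ar gave a semi-algorithm for
inclusion between the languages of such automata, which combines
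predicate abstraction with antichains. Their main theorem is that the
semi-algorithm is sound for every language-based subsumption. We give a
short, self-contained proof of this theorem: the set of traces accepted
from the nodes that survive the search has no shortest element, so it is
empty. The proof needs no determinisation theorem, no distance function
and no invariant over all visited nodes.
\end{abstract}

\section{Introduction}

This paper is about the \emph{trace inclusion} problem for data automata.
An instance consists of (i) a network $\A$ of automata with variables over
an arbitrary data domain, and (ii) an \emph{observer} automaton $B$ that
sees some of these variables. The question is whether $B$ accepts the
visible part of every trace of $\A$. The problem is undecidable. The
semi-algorithm of Iosif, Rogalewicz and Vojn\'ar \cite{irv} searches an
abstraction of the product of $\A$ with a subset automaton for $B$. Their
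main theorem \cite[Theorem~1]{irv} states that the inclusion holds
whenever the search ends with the answer true.

The difficulty is that the search undoes its own work. It skips a state
that is subsumed by a stored node, and may later discard that node,
either for a larger one or during a refinement. The proof in \cite{irv}
controls this with two loop invariants. The first says that all successors
of all configurations of all visited nodes are covered, and is checked by
a case analysis three levels deep. The second compares the distances to
acceptance of the visited and the waiting nodes. They are supported by
three lemmas on successor configurations and by a determinisation and
complementation result (Lemmas 1, 2 and 5--8 of \cite{irv} in all).

We prove the same theorem, for every data theory, subsumption and search
order. After two lemmas that unfold definitions, the whole argument is in
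Section~\ref{sec:proof}.

\subsection{Overview}

We start from the end of the execution. Suppose that a trace $w$ is
accepted from a node $n$ that is still stored, and go back to the
\emph{last} time $n$ was taken from the worklist. At that time $n$ was
linked to a node accepting $w$ minus its first letter. The only operation
that can leave $n$ without such a link also removes $n$ from the visited
set, and our choice of the moment rules this out. So a shorter trace is
accepted from a surviving node. Since traces cannot get shorter forever,
the surviving nodes accept nothing.

\subsection{Related Work}

The closest proof is that of \cite{irv}. Our numbering and comparisons
refer to its arXiv text; we have not consulted the journal version
\cite{hirv}. The link that we follow is the closedness condition of
\cite{irv}, specialised to one node and one trace. The saving comes from
following it only after the last visit of a surviving node, and from
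applying the descent directly to the final set of traces.

Antichain algorithms are due to De Wulf et al.\ \cite{dewulf}, and the
distance invariant goes back to Abdulla et al.\ \cite{abdulla}. Descent on
the length of a counterexample is a standard idea, which also underlies
that invariant. Wimmer and Lammich \cite{wimmer} verify worklist algorithms
with a subsumption compatible with transitions, without refinement.

Lazy abstraction \cite{lazy,mcmillan} is usually proved sound by showing
that the final labels form an inductive invariant. Safety invariants are
also used for alternating data automata \cite{iosifxu}, and Tsukada and
Unno \cite{tsukada} read the final tree as a cyclic proof. In these works
covering means entailment. A subsumption in the sense of \cite{irv} only
compares languages, so the final labels need not contain the reachable
configurations. This is why we argue about traces instead.

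\section{Preliminary Definitions}

The definitions are those of \cite{irv}. Fix a data domain $\mathcal{D}$
with a first-order theory. A \emph{valuation} of a finite set $\x$ of
variables is a map $\nu:\x\to\mathcal{D}$. We write $(\nu,\nu')\models\phi$
if $\phi(\x,\x')$ holds when $\nu$ interprets $\x$ and $\nu'$ interprets
the primed copy $\x'$.

\subsubsection{Data Automata.}
A \emph{data automaton} (DA)
$A=\langle\mathcal{D},\Sigma,\x,Q,\iota,F,\Delta\rangle$ has a finite
alphabet $\Sigma$ with a padding symbol $\diamond$, variables $\x$, a
finite set $Q$ of states, an initial state $\iota$, final states $F$, and
a finite set $\Delta$ of rules $q\xrightarrow{\sigma,\phi(\x,\x')}q'$. A
\emph{trace} of length $k\geq0$ is a sequence
\[
w=(\nu_0,\sigma_0)\ldots(\nu_{k-1},\sigma_{k-1})(\nu_k,\diamond)
\]
of pairs of a valuation and a symbol. If $k>0$, removing the first pair
gives a trace of length $k-1$, the \emph{tail} of $w$. The automaton
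\emph{accepts $w$ from} $q_0$ if there are rules
$q_i\xrightarrow{\sigma_i,\phi_i}q_{i+1}$ with
$(\nu_i,\nu_{i+1})\models\phi_i$ for $0\leq i<k$, and $q_k\in F$. The
language $\lang{A}$ consists of the traces accepted from $\iota$.

\subsubsection{Networks and Trace Inclusion.}
A \emph{network} $\A=\langle A_1,\ldots,A_N\rangle$ of DA stands for a
single DA $\A^e$, its \emph{expansion}, over the union $\x_\A$ of their
variables. By definition $\lang{\A}=\lang{\A^e}$. How the components
synchronise is irrelevant here: $\A^e$ may be any DA, with initial state
$\iota_\A$ and final states $F_\A$. An \emph{observer} is a DA
$B=\langle\mathcal{D},\Sigma,\x_B,Q_B,\iota_B,F_B,\Delta_B\rangle$ over the
same alphabet with $\x_B\subseteq\x_\A$. The problem is to check
$\lang{\A}\proj_{\x_B}\subseteq\lang{B}$, where $\proj_{\x_B}$ restricts
every valuation to $\x_B$.

\section{The Product Automaton}

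For $P\subseteq Q_B$, $\sigma\in\Sigma$ and $p\in Q_B$, let
$\psi_{P,\sigma,p}$ be the disjunction of the formulae on the
$\sigma$-rules of $B$ that lead from a state of $P$ to $p$. The states of
the DA $\A^e\times\overline{B}$ are the pairs $(q,P)$ with $q$ a state of
$\A^e$ and $P\subseteq Q_B$. The initial state is
$(\iota_\A,\{\iota_B\})$, and $(q,P)$ is final if $q\in F_\A$ and
$P\cap F_B=\emptyset$. Each rule $q\xrightarrow{\sigma,\phi}q'$ of $\A^e$
gives, for all $P,P'\subseteq Q_B$, a rule\footnote{In \cite{irv} the rule
is omitted if $\psi_{P,\sigma,p}$ is the empty disjunction for some
$p\in P'$. Such a rule is unsatisfiable and has no effect on anything
below.}
\[
(q,P)\xrightarrow{\sigma,\theta}(q',P'),\qquad
\theta\;\equiv\;\phi\wedge\bigwedge_{p\in P'}\psi_{P,\sigma,p}\wedge
\bigwedge_{p\in Q_B\setminus P'}\neg\psi_{P,\sigma,p}\enspace.
\]
We need only one fact about this automaton.

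\begin{lemma}\label{lem:product}
If $w\in\lang{\A}$ and $w\proj_{\x_B}\notin\lang{B}$, then
$w\in\lang{\A^e\times\overline{B}}$.
\end{lemma}
\begin{proof}
Let $\A^e$ accept $w$ along $q_0,\ldots,q_k$, and let $P_i$ be the set of
states that $B$ can reach from $\iota_B$ on the first $i$ steps of
$w\proj_{\x_B}$. Then $p\in P_{i+1}$ if and only if
$(\nu_i,\nu_{i+1})\models\psi_{P_i,\sigma_i,p}$. Hence the product can read
$w$ along $(q_0,P_0),\ldots,(q_k,P_k)$. As $B$ rejects $w\proj_{\x_B}$, we
have $P_k\cap F_B=\emptyset$, so the last state is final. \qed
\end{proof}

\section{Soundness of Abstraction Refinement for Trace Inclusion}

Sections \ref{sec:states} and \ref{sec:algorithm} recall the procedure of
\cite{irv} and state the theorem. Section~\ref{sec:proof} proves it.

\subsection{Product States and Subsumption}\label{sec:states}

A \emph{product state} $s=(q,P,\Phi)$ is a state of
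$\A^e\times\overline{B}$ together with a formula $\Phi(\x_\A)$. It is
\emph{accepting} if $(q,P)$ is final. Its language $\lang{s}$ consists of
the traces accepted from $(q,P)$ whose first valuation satisfies $\Phi$.
Thus $\Root=(\iota_\A,\{\iota_B\},\top)$ has the language
$\lang{\A^e\times\overline{B}}$. A \emph{subsumption} is a partial order
$\sqsubseteq$ on product states such that $s\sqsubseteq t$ implies
$\lang{s}\subseteq\lang{t}$. Its strict part is written $\sqsubset$.

A \emph{predicate map} $\Pi$ provides finitely many formulae, called
predicates, for each state of the product. The set $\Post(s)$ of
\emph{abstract successors} of $s=(q,P,\Phi)$ is obtained as follows. For
each rule $(q,P)\xrightarrow{\sigma,\theta}(q',P')$, form the image
\[
\Psi(\x_\A)\;\equiv\;\exists\mathbf{y}\,.\;
\Phi(\mathbf{y})\wedge\theta(\mathbf{y},\x_\A)\enspace.
\]
If $\Psi$ is satisfiable, the rule contributes $(q',P',\Psi^\sharp)$, where
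$\Psi^\sharp$ is the conjunction of the predicates for $(q',P')$ that
$\Psi$ implies.

\begin{lemma}\label{lem:tail}
Let $s$ be non-accepting and $w\in\lang{s}$. Then $w$ has a tail $v$ and,
for every $\Pi$, there is $t\in\Post(s)$ with $v\in\lang{t}$.
\end{lemma}
\begin{proof}
An accepting run from a non-final state uses at least one rule. The
valuation $\nu_1$ satisfies the image $\Psi$ under the first rule, hence
also $\Psi^\sharp$. So this rule contributes a successor $t$, and the rest
of the run shows that $v\in\lang{t}$. \qed
\end{proof}

\subsection{The Semi-algorithm}\label{sec:algorithm}

Algorithm~\ref{alg} is Algorithm~1 of \cite{irv}, with several
instructions per line. It works on a tree whose nodes are labelled by
product states, and we apply the notation for labels to nodes as well. The
nodes currently in the tree are called \emph{stored}. They are split into
$\Visited$ and the worklist $\Next$. The set $\Subsume$ holds additional
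edges between them. To \emph{delete} nodes is to remove them from
$\Visited$ and $\Next$, along with the pairs of $\Subsume$ in which they
occur.

\begin{algorithm}[t]
\caption{The trace inclusion semi-algorithm of \cite{irv}}\label{alg}
\small
\begin{tabular}{r@{\ \ }l}
1 & $\Pi\gets\emptyset$; $\Visited\gets\emptyset$; $\Next\gets\{\Root\}$;
    $\Subsume\gets\emptyset$\\
2 & \textbf{while} $\Next\neq\emptyset$ \textbf{do}\\
3 & \quad move some node $\Curr$ from $\Next$ to $\Visited$\\
4 & \quad \textbf{if} $\Curr$ is accepting \textbf{then}\\
5 & \qquad $\rho\gets$ the path of the tree from $\Root$ to $\Curr$\\
6 & \qquad \textbf{if} $\rho$ is feasible \textbf{then return} a
    counterexample read off $\rho$\\
7 & \qquad refine $\Pi$; $\Rem\gets$ the subtree rooted at the pivot of
    $\rho$\\
8 & \qquad \textbf{for} $(n,m)\in\Subsume$ with $m\in\Rem$: move $n$ from
    $\Visited$ to $\Next$\\
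9 & \qquad delete $\Rem$; add the pivot to $\Next$\\
10 & \quad \textbf{else for} $t\in\Post(\Curr)$ \textbf{do}\\
11 & \qquad \textbf{if} $t\sqsubseteq m$ for some $m\in\Visited$
     \textbf{then} add $(\Curr,m)$ to $\Subsume$\\
12 & \qquad \textbf{else} $\Succ\gets$ a new child of $\Curr$ labelled $t$;
     $\Rem\gets\{m\in\Next\mid m\sqsubset t\}$\\
13 & \qquad\quad \textbf{for} $n\in\Visited$ with a child in $\Rem$: add
     $(n,\Succ)$ to $\Subsume$\\
14 & \qquad\quad \textbf{for} $(n,m)\in\Subsume$ with $m\in\Rem$: add
     $(n,\Succ)$ to $\Subsume$\\
15 & \qquad\quad delete $\Rem$; add $\Succ$ to $\Next$\\
16 & \textbf{return} true
\end{tabular}
\end{algorithm}

A path $\rho$ is \emph{feasible} if some sequence of valuations satisfies
the rules along it. Otherwise, its \emph{pivot} is the last node whose
formula is inconsistent with the remaining rules, and $\Pi$ is refined
with an interpolant for that suffix. We use only that the pivot lies on
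$\rho$; the change to $\Pi$ may be arbitrary.

Two requirements are implicit in the listing, and both belong to the
definition of the tree in \cite[Section~4.1]{irv}. Distinct nodes occupy
distinct positions, which is the meaning of ``new'' on line~12. And line~5
presupposes that the root is stored. Example~\ref{ex:root} below shows that
the theorem would be false without the latter.

\begin{theorem}[{\cite[Theorem~1]{irv}}]\label{thm}
Let $\A$ be a network of DA, $B$ a DA with $\x_B\subseteq\x_\A$, and
$\sqsubseteq$ any subsumption. If some execution of Algorithm~\ref{alg}
returns true, then $\lang{\A}\proj_{\x_B}\subseteq\lang{B}$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

Fix such an execution, and let $U$ be the union of the languages of the
nodes stored at its end. These nodes are all in $\Visited$, since $\Next$
is empty. We show:
\begin{itemize}
\item[(a)] $\lang{\Root}\subseteq U$;
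\item[(b)] every trace in $U$ has a tail, which is again in $U$.
\end{itemize}
By (b), $U$ has no shortest element, so $U=\emptyset$. Then
$\lang{\A^e\times\overline{B}}=\emptyset$ by (a), and
Lemma~\ref{lem:product} gives the inclusion.

\medskip\noindent\emph{Proof of (a).}
The root is stored after line~1. It is also stored after each execution of
line~9, since it was stored on line~5 and belongs to $\Rem$ only if it is
the pivot. After the last of these moments, nodes are deleted only on
line~15, which replaces them by a node whose language contains theirs.

\medskip\noindent\emph{Proof of (b).}
Let $w\in\lang{n}$, where $n$ is in $\Visited$ at the end, and consider the
last time that line~3 selects $n$. No other line adds nodes to $\Visited$,
so
\begin{equation}
\text{from this moment on, $n$ never leaves $\Visited$.}\tag{$*$}
\end{equation}
In particular $n$ is not accepting, or else the execution would return on
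line~6 or delete $n$ on line~9. By Lemma~\ref{lem:tail}, $w$ has a tail
$v$, and $v\in\lang{t}$ for one of the successors $t$ that line~10 now
lists.

Call a stored node $m$ a \emph{witness} if $v\in\lang{m}$ and either $m$ is
a child of $n$ or $(n,m)\in\Subsume$. Processing $t$ supplies a witness,
namely the node $m$ of line~11 or the child $\Succ$ of line~12. By $(*)$,
a witness $m$ can be lost only if $m$ itself is deleted. There are two
places where this can happen.
\begin{itemize}
\item \emph{Line 15.} Here $v\in\lang{m}\subseteq\lang{\Succ}$, and line~13
or~14 has added $(n,\Succ)$ to $\Subsume$. So $\Succ$ becomes a witness.
\item \emph{Line 9.} By $(*)$, line~8 has not moved $n$, so
$(n,m)\notin\Subsume$ and $m$ is a child of $n$. By $(*)$ again,
$n\notin\Rem$. The subtree $\Rem$ thus contains $m$ but not its parent, so
$m$ is the pivot and is put back at once.
\end{itemize}
Hence there is a witness at the end, and $v\in U$. \qed

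\subsection{The Role of the Root}

This section is not part of the proof. The argument in
\cite[Lemma~8]{irv} takes for granted that the root is stored at all times,
whereas ours uses this only on line~5. The difference is real, because
line~8 can move the root to $\Next$, where line~15 can delete it. If line~5
were then allowed to follow parent pointers to the deleted root, the answer
could be wrong.

\begin{example}\label{ex:root}
Let $\A^e$ have an integer variable $x$, initial state $\iota$, final state
$f$, and rules
\[
\iota\xrightarrow{a,\top}f,\quad
\iota\xrightarrow{a,\top}q,\quad
q\xrightarrow{a,\,x'=0}r,\quad
r\xrightarrow{b,\,x=1}f,\quad
r\xrightarrow{b,\,x=2}\iota\enspace.
\]
Let $B$ have no variables, a single non-final state $p$, and the rule
$p\xrightarrow{a,\top}p$. The inclusion fails, as
$\lang{\A}\neq\emptyset=\lang{B}$. We use the subsumption implemented in
\cite{irv}: $(z,P,\Phi)\sqsubseteq(z,S,\Psi)$ if $P\supseteq S$ and $\Phi$
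implies $\Psi$. Write $z$ for $(z,\{p\},\top)$ and $\hat z$ for
$(z,\emptyset,\top)$, so that $z\sqsubset\hat z$. Put
$r_1=(r,\{p\},x\neq1)$ and $r_2=(r,\{p\},x\neq1\wedge x\neq2)$.
\begin{center}\small
\begin{tabular}{c|l|c|c}
$\Curr$ & \ effect & $\Visited$ & $\Next$\\\hline
$\iota$ & \ children $f,q$ & $\iota$ & $f,q$\\
$q$ & \ child $r$ & $\iota,q$ & $f,r$\\
$r$ & \ children $\hat f,\hat\iota$; $f$ deleted; edge $(\iota,\hat f)$
      added & $\iota,q,r$ & $\hat f,\hat\iota$\\
$\hat f$ & \ pivot $q$; predicate $x\neq1$ for $r$; root moved &
      $\emptyset$ & $\iota,q$\\
$q$ & \ child $r_1$ & $q$ & $\iota,r_1$\\
$r_1$ & \ child $\hat\iota$; \emph{root deleted} & $q,r_1$ & $\hat\iota$\\
$\hat\iota$ & \ children $\hat f,\hat q$ & $q,r_1,\hat\iota$ &
      $\hat f,\hat q$\\\hline
$\hat f$ & \ pivot $q$; predicate $x\neq2$ for $r$ & $\emptyset$ & $q$\\
$q$ & \ child $r_2$ & $q$ & $r_2$\\
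$r_2$ & \ no successors & $q,r_2$ & $\emptyset$
\end{tabular}
\end{center}
The first seven iterations are legal. The eighth runs line~5 without a
stored root, and the search then ends with the answer true.
$\blacksquare$
\end{example}

A similar interplay between pruning and subtree removal is known from the
minimal coverability tree algorithm for Petri nets \cite{geeraerts}. An
implementation can avoid it by leaving out of $\Rem$, on line~12, every node
that has been visited before. Then line~15 deletes only leaves other than
the root, so the path on line~5 always exists. Section~\ref{sec:proof}
applies to this variant unchanged, since it never uses that $\Rem$ contains
\emph{all} subsumed nodes of $\Next$.

\section{Conclusions}

Soundness of the semi-algorithm of \cite{irv} follows from watching one
node and one trace after the last visit of that node. The argument does not
depend on the choice of predicates, pivots or search order. It is also
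remarked in \cite{irv}, without proof, that breadth-first search finds a
counterexample whenever one exists. That remark is not part of
Theorem~\ref{thm}, and we make no claim about it.

\end{document}
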